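\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}[3]{\binom{#1}{#2}_{[#3]}}
\newcommand{\pt}[2]{#1\langle #2\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\tR}{\tilde R}

\begin{document}

\title{A short proof of the elliptic Jackson summation\\ and Macdonald conjectures of type $BC_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rains's elliptic Jackson summation
over skew Young diagrams, and of the analogues of Macdonald's conjectures
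(evaluation, symmetry and discrete norm) for his biorthogonal abelian
functions. The interpolation functions are obtained as eigenvectors of a
triangular matrix. A single difference operator acts diagonally on three bases
of such functions at once, so the connection coefficients can be rescaled
until one basis consists of delta functions. The summation then says that two
changes of basis compose to a third.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Ra}, Rains developed an elliptic analogue of the theory of
Koornwinder polynomials \cite{Ko} and Okounkov's interpolation polynomials
\cite{Ok}. The central result is a summation formula for elliptic binomial
coefficients \cite[Theorem 4.1]{Ra}, which contains the sum of Frenkel and
Turaev \cite{FT} and a sum conjectured by Warnaar \cite{Wa} and first proved
by Rosengren \cite{Ro1}. Its principal application is to the analogues of
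Macdonald's conjectures for a family of biorthogonal functions
\cite[Theorems 5.1, 5.4, 5.8]{Ra}. We prove all four theorems here, in full
generality, as Theorems \ref{thm:jackson}, \ref{thm:eval}, \ref{thm:symm} and
\ref{thm:norm}. We assume only the elementary properties of theta functions
and the functional equation of the elliptic gamma function.

The earlier proofs are long. In \cite{Ra}, the interpolation functions are
constructed by a recursive filtration argument, their remaining zeros are
found by induction, and their diagonal values are computed from a
specialization in which they factor. The summation is proved when one
parameter is $q^{-1}$, extended to $q^{-k}$ through a double sum, and
continued analytically. A second argument of this type gives the symmetries of
binomial coefficients, and only then do the connection coefficients appear.
Coskun and Gustafson \cite{CG}, working independently, define the functions by
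an explicit branching rule and establish their properties in a nine-step
induction; see also the survey \cite{RW}. The construction in \cite{Ra2} uses
a transformation of elliptic hypergeometric integrals, and relies on \cite{Ra}
for evaluation symmetry.

We compute the connection coefficients first, and directly. The interpolation
functions $P_\lambda(;a,b)$ satisfy a difference equation with respect to an
operator $D(a,b,c,d)$, which relates the parameters $(q^{1/2}a,q^{1/2}b)$ to
$(a,b)$. This operator is symmetric in $a,b,c$. It therefore acts diagonally
on the three bases attached to $(a,b)$, $(a,c)$ and $(c,b)$, and the
transition matrices between them, suitably normalized, depend only on the
ratios $a:b:c$. We can choose the common scale so that one basis consists of
delta functions on a grid. The coefficients of any function in that basis are
its values, and the values of interpolation functions are by definition the
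binomial coefficients. The construction of the functions needs only triangular
matrices, and the explicit constants come from one summation by parts. There
is no induction on $n$ or on the size of the partitions.

The ingredients are largely known. The operator, its triangularity, the
difference equation, and the device of shifting parameters and then
specializing (there used to fix a scalar) come from \cite{Ra}. The adjointness
of the operator for the elliptic Selberg density, and the relation of that
density to the discrete weights, come from \cite{Ra2}; see also
\cite[\S1]{Ra3}. Defining functions as eigenvectors of a triangular operator
is Macdonald's method \cite[Chapter VI]{Ma}, and deducing zeros from a
difference equation goes back to Knop and Sahi \cite{KS}. The closest model
for the whole argument is Rosengren's treatment of the case $n=1$ \cite{Ro2},
where the Jackson sum and the biorthogonal functions of Spiridonov and
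Zhedanov \cite{SZ} arise from changes of basis; dual bases for $n=1$ appear in
\cite{Ro3}. He finds the coefficients from a Pascal triangle. The scaling
argument that replaces this step for general $n$ is, as far as we know, new.

Section \ref{sec:interp} constructs the interpolation functions. Section
\ref{sec:parts} finds their dual basis and their normalization, and checks
that they agree with the functions of \cite{Ra}. Section \ref{sec:conn}
computes the connection coefficients and deduces the summation. Section
\ref{sec:biorth} treats the biorthogonal functions. We work over $\C$, as in
\cite[\S\S3--5]{Ra}; the later sections of that paper, on other fields and on
degenerations, are not considered.

\bigskip
\noindent{\bf Notation}

\smallskip
Fix $n\ge1$ and $0<|p|<1$. The parameters $q^{1/2},t\in\C^*$ are suppressed,
and we put $\tau=t^{n-1}$. Identities are identities of meromorphic functions
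of the parameters, and ``generic'' means outside a countable union of
hypersurfaces. We write $a/bc$ for $a/(bc)$. Let
\[
\theta(x)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x),\qquad
\theta(x)_k=\prod_{0\le j<k}\theta(q^jx).
\]
Then $\theta(p/x)=\theta(x)$, $\theta(px)=-\theta(x)/x$, and $\theta$ has
simple zeros on $p^\Z$. Partitions have at most $n$ parts, and $\lambda'$ is
the conjugate of $\lambda$. As in \cite{Ra}, put
\begin{gather*}
C^0_\lambda(x)=\prod_{(i,j)\in\lambda}\theta(q^{j-1}t^{1-i}x),\qquad
C^-_\lambda(x)=\prod_{(i,j)\in\lambda}\theta(q^{\lambda_i-j}t^{\lambda'_j-i}x),\\
C^+_\lambda(x)=\prod_{(i,j)\in\lambda}\theta(q^{\lambda_i+j-1}t^{2-\lambda'_j-i}x).
\end{gather*}
In $\theta$, $\Gamma$ and the $C$ symbols, several arguments or a sign $\pm$
denote a product. Further,
\begin{gather*}
\Delta^0_\lambda(a|b_1,\dots,b_k)=\prod_r\frac{C^0_\lambda(b_r)}{C^0_\lambda(pqa/b_r)},\\
\Delta_\lambda(a|b_1,\dots,b_k)=\Delta^0_\lambda(a|b_1,\dots,b_k)\,
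\frac{C^0_{2\lambda^2}(pqa)}{C^-_\lambda(pq,t)\,C^+_\lambda(a,pqa/t)},
\end{gather*}
where $2\lambda^2=(2\lambda_1,2\lambda_1,2\lambda_2,2\lambda_2,\dots)$. We
often use the rule
\begin{equation}\label{eq:inv}
\Delta^0_\lambda(a|b)^{-1}=\Delta^0_\lambda(a|pqa/b).
\end{equation}

Fix also $m\ge0$. For $\lambda\subset m^n$ let
$\bar\lambda_i=m-\lambda_{n+1-i}$. Listing the boxes of $m^n/\bar\lambda$ from
the far corner and using $\theta(x)=\theta(p/x)$ gives
\begin{equation}\label{eq:comp}
C^0_{\bar\lambda}(x)=\frac{C^0_{m^n}(x)}{C^0_\lambda(pq^{1-m}\tau/x)},
\qquad\text{so that}\qquad
C^0_{m^n}(x)=C^0_{m^n}(pq^{1-m}\tau/x).
\end{equation}
For $a\in\C^*$ put
\[
\pt a\lambda=(aq^{\lambda_i}t^{n-i})_{1\le i\le n},\qquad \bar a=1/q^m\tau a .
\]
The points $\pt a\lambda$ and $\pt{\bar a}{\bar\lambda}$ differ by reversing
and inverting the coordinates.

Let $V_m$ be the space of holomorphic functions on $(\C^*)^n$ that are
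invariant under permutations and inversions of the variables and satisfy
$f(px_1,x_2,\dots)=(px_1^2)^{-m}f(x)$. For $n=1$ it has dimension $m+1$. In
general it is the $n$th symmetric power of that space, so its dimension is the
number of partitions $\lambda\subset m^n$. It contains
\[
\phi_u(x)=\prod_i\theta(ux_i^{\pm1})_m ,
\]
which vanishes at $\pt u\nu$ for all $\nu\subsetneq m^n$. Cancelling factors
one variable at a time gives
\begin{equation}\label{eq:phi}
\phi_u(\pt a\lambda)=C^0_{m^n}(\tau au,u/a)\,
\frac{\Delta^0_\lambda(\tau^2a^2|q^m\tau au)}{\Delta^0_\lambda(\tau^2a^2|\tau au)}.
\end{equation}
Finally, an arrow, as in $F\up$, means that each of the parameters $a,b,c,v$
occurring in $F$ is multiplied by $q^{1/2}$.

\section{Interpolation functions as eigenvectors}\label{sec:interp}

Call $a\in\C^*$ \emph{free} if $p,q,t,a$ are multiplicatively independent.

\begin{lem}\label{lem:grid}
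If $a$ is free, the values $f(\pt a\mu)$, $\mu\subset m^n$, are a system of
linear coordinates on $V_m$.
\end{lem}

\begin{proof}
For $\lambda\subset m^n$ consider the following element of $V_m$ (compare
\cite[Lemma 6.3]{Ok} and \cite[\S2]{Ra}):
\[
K_\lambda(x)=\prod_{i=1}^n\prod_{j=1}^m\theta(aq^{j-1}t^{n-\lambda'_j}x_i^{\pm1}).
\]
It vanishes at $\pt a\mu$ exactly when $\mu_i=j-1$ and $\lambda'_j=i$ for some
$i,j$, that is, when $\lambda_{i+1}\le\mu_i<\lambda_i$ for some $i$. This
fails for $\mu=\lambda$. It holds for $\mu\not\supset\lambda$: take the
largest $i$ with $\mu_i<\lambda_i$. Thus the matrix $K_\lambda(\pt a\mu)$ is
triangular and invertible, and its size is $\dim V_m$.
\end{proof}

\begin{defn}
For $\sigma\in\{\pm1\}^n$ write $x^\sigma=(x_i^{\sigma_i})$ and
$q^{\sigma/2}x=(q^{\sigma_i/2}x_i)$. The operator $D=D(a,b,c,d)$ is given by
\[
(Df)(x)=\sum_\sigma H(x^\sigma)f(q^{\sigma/2}x),\qquad
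H(x)=\prod_i\frac{\theta(ax_i,bx_i,cx_i,dx_i)}{\theta(x_i^2)}
\prod_{i<j}\frac{\theta(tx_ix_j)}{\theta(x_ix_j)}.
\]
When it acts on $V_m$, we take $d$ to be determined by $q^m\tau abcd=p$.
\end{defn}

\begin{lem}\label{lem:D}
The operator $D$ preserves $V_m$. If $a$ is free and $\mu$ is any partition,
the $\sigma$ term of $(Df)(\pt a\mu)$ is a multiple of $f(q^{1/2}\pt a\nu)$,
where $\nu_i=\mu_i-(1-\sigma_i)/2$, and it vanishes unless $\nu$ is a
partition. For $\nu=\mu$ the coefficient is $h_\mu(a,b)E_\mu(a,b;c)$, where
\[
E_\mu(a,b;c)=\prod_i\theta(acq^{\mu_i}t^{n-i},\,bcq^{m-\mu_i}t^{i-1}),
\]
and $h_\mu(a,b)$ is independent of $c$, and is nonzero unless some
$abq^{\mu_i}t^{n-i}$ lies in $p^\Z$.
\end{lem}

\begin{proof}
Replacing $x_1$ by $px_1$ multiplies $H(x)$ by $p/\tau abcd=q^m$ and
$f(q^{1/2}x)$ by $(pqx_1^2)^{-m}$. So $Df$ has the symmetries and multipliers
required of an element of $V_m$. Its poles are at most simple, and lie on the
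divisors $x_i^2\in p^\Z$ and $x_ix_j^{\pm1}\in p^\Z$. Each component of these
is the mirror of a reflection preserving $Df/\phi_u$, and an invariant
function cannot have a simple pole along a mirror. Thus $Df$ is holomorphic.

Let $x=\pt a\mu$. If $\nu_n<0$, then $H(x^\sigma)$ contains
$\theta(a/x_n)=0$. If $\nu_i<\nu_{i+1}$, then $\mu_i=\mu_{i+1}$ and
$H(x^\sigma)$ contains $\theta(tx_{i+1}/x_i)=0$. Finally,
$\prod_i\theta(cx_i,dx_i)=E_\mu(a,b;c)$ because
$\theta(dx_i)=\theta(p/dx_i)$, and $h_\mu$ is the rest of $H(x)$.
\end{proof}

We note two properties of $E_\mu$. First,
$E_\mu(a,b;c)=E_{\bar\mu}(b,a;c)$ for $\mu\subset m^n$. Second, if $a/b$ is
free, the zeros of $c\mapsto E_\mu(a,b;c)$ determine $\mu$, so no two of these
functions of $c$ are proportional.

Call $(a,b)$ \emph{admissible} if $a$, $b$ and $a/b$ are free and
$abq^kt^l\notin p^\Z$ for $-1\le k<m$ and $0\le l<n$. Generic pairs are
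admissible, and so is $(a,\bar a)$ for generic $a$.

\begin{thm}\label{thm:exist}
Let $(a,b)$ be admissible. For each $\lambda\subset m^n$ there is a unique
$Q_\lambda=Q_\lambda(;a,b)\in V_m$ such that $Q_\lambda(\pt a\lambda)=1$ and,
for all $\mu\subset m^n$,
\begin{equation}\label{eq:van}
Q_\lambda(\pt a\mu)=0\ \text{ unless }\mu\supset\lambda,\qquad
Q_\lambda(\pt b{\bar\mu})=0\ \text{ unless }\mu\subset\lambda .
\end{equation}
Every solution of \eqref{eq:van} in $V_m$ is a multiple of $Q_\lambda$. The
$Q_\lambda$ form a basis of $V_m$. They are meromorphic in $a,b,q^{1/2},t$,
and regular at admissible parameters.
\end{thm}

\begin{proof}
Put $a'=q^{-1/2}a$, $b'=q^{-1/2}b$ and $D_c=D(a',b',c,d)$. Describe $f$ by its
values at the points $\pt a\mu$, and $D_cf$ by its values at the points
$\pt{a'}\mu$. By Lemma \ref{lem:D}, the matrix of $D_c$ is triangular for the
inclusion order, with diagonal entries $h_\mu(a',b')E_\mu(a',b';c)$, and
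$h_\mu(a',b')\ne0$ by admissibility. For generic $c,c'$, the operator
$T=D_{c'}^{-1}D_c$ is therefore triangular in the coordinates $f(\pt a\mu)$,
with distinct diagonal entries
\[
\epsilon_\mu=E_\mu(a',b';c)/E_\mu(a',b';c').
\]
Its eigenvector $Q_\lambda$ with eigenvalue $\epsilon_\lambda$ is thus
supported on $\mu\supset\lambda$, and is nonzero at $\mu=\lambda$, where we
normalize it. Since $D_c$ is symmetric in $a'$ and $b'$, the same operator $T$
is triangular in the coordinates $f(\pt b{\bar\mu})$, and the diagonal entry
at $\pt b{\bar\mu}$ is again $\epsilon_\mu$. This gives the second half of
\eqref{eq:van}.

By triangularity, the solutions of the first half of \eqref{eq:van} are
spanned by the $Q_\mu$ with $\mu\supset\lambda$, and the solutions of the
second half by the $Q_\mu$ with $\mu\subset\lambda$. This proves uniqueness;
in particular $Q_\lambda$ does not depend on $c,c'$. It is computed by solving
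triangular systems whose entries are ratios of theta functions and whose
pivots are nonzero, which gives the last assertion.
\end{proof}

\begin{cor}
For generic $a,b$,
\begin{equation}\label{eq:diffQ}
D(a,b,c,d)\,Q_\lambda\up=h_\lambda(a,b)E_\lambda(a,b;c)\,Q_\lambda .
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{lem:D}, applied to $a$ and to $b$, the left side satisfies
\eqref{eq:van}. Evaluate it at $\pt a\lambda$.
\end{proof}

When $b=\bar a$, the two halves of \eqref{eq:van} concern the same points, up
to symmetry. Hence
\begin{equation}\label{eq:delta}
Q_\lambda(\pt a\mu;a,\bar a)=\delta_{\lambda\mu}.
\end{equation}

\section{Summation by parts}\label{sec:parts}

For $|q|<1$, let $\Gamma$ be the elliptic gamma function \cite{Ru}. We use it
only as a nonzero meromorphic solution of $\Gamma(qx)=\theta(x)\Gamma(x)$. It
cancels from our conclusions, which therefore hold for all $q$. Put
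\begin{align*}
w(x;u_0,\dots,u_k)&=\prod_i\frac{\prod_r\Gamma(u_rx_i^{\pm1})}{\Gamma(x_i^{\pm2})}
\prod_{i<j}\frac{\Gamma(tx_i^{\pm1}x_j^{\pm1})}{\Gamma(x_i^{\pm1}x_j^{\pm1})},\\
W_\mu(a;u_1,\dots,u_k)&=\Delta_\mu(\tau^2a^2|t^n,\tau au_1,\dots,\tau au_k).
\end{align*}

\begin{lem}\label{lem:weight}
Let $w=w(\,\cdot\,;a,u_1,\dots,u_k)$ and let $\mu$ be a partition. Then
$w(zq^\mu)/w(z)$ is regular at $z=\pt a0$, with value $W_\mu(a;u_1,\dots,u_k)$.
\end{lem}

\begin{proof}
For $l\ge0$ we have
$G(u,z,l):=\Gamma(u(q^lz)^{\pm1})/\Gamma(uz^{\pm1})=\theta(uz)_l/\theta(pqz/u)_l$.
With $u_0=a$, the quotient is
\begin{equation}\label{eq:wratio}
\prod_i\frac{\prod_rG(u_r,z_i,\mu_i)}{G(1,z_i^2,2\mu_i)}
\prod_{i<j}\frac{G(t,z_iz_j,\mu_i+\mu_j)\,G(t,z_i/z_j,\mu_i-\mu_j)}
{G(1,z_iz_j,\mu_i+\mu_j)\,G(1,z_i/z_j,\mu_i-\mu_j)} .
\end{equation}
Now set $z_i=at^{n-i}$. Then
$\prod_iG(u,z_i,\mu_i)=\Delta^0_\mu(\tau^2a^2|\tau au)$, which accounts for
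$u_1,\dots,u_k$. Grouping the boxes in row $i$ by the length $j$ of their
column gives
\begin{align*}
C^-_\mu(x)&=\prod_i\theta(t^{n-i}x)_{\mu_i}
\prod_{i<j}\frac{\theta(xz_i/tz_j)_{\mu_i-\mu_j}}{\theta(xz_i/z_j)_{\mu_i-\mu_j}},\\
C^+_\mu(\tau^2a^2x)&=\prod_i\frac{\theta(xz_i^2)_{2\mu_i}}{\theta(xaz_i)_{\mu_i}}
\prod_{i<j}\frac{\theta(xz_iz_j)_{\mu_i+\mu_j}}{\theta(txz_iz_j)_{\mu_i+\mu_j}}.
\end{align*}
Also
\[
C^0_{2\mu^2}(pq\tau^2a^2)=\prod_i\theta(pqz_i^2,pqz_i^2/t)_{2\mu_i},\qquad
\Delta^0_\mu(\tau^2a^2|t^n)=\prod_i\frac{\theta(t^{n-i+1})_{\mu_i}}{\theta(pqaz_i/t)_{\mu_i}}.
\]
Substituting these four formulas in the definition of
$\Delta_\mu(\tau^2a^2|t^n)$ gives the remaining factors of \eqref{eq:wratio}.
\end{proof}

Let $0\le k\le m$ and $b^*=1/q^k\tau b$. For $f\in V_m$ and $g\in V_k$, define
\[
(f\,|\,g)_{a,b}=\sum_{\mu\subset m^n}W_\mu(a;\bar a,b,b^*)\,f(\pt a\mu)\,g(\pt a\mu).
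\]
A superscript $(k)$ indicates that $m$ is replaced by $k$.

\begin{thm}\label{thm:dual}
For generic $a,b$, and for $\lambda\subset m^n$ and $\kappa\subset k^n$,
\[
\bigl(Q_\lambda(;a,b)\,\big|\,Q^{(k)}_\kappa(;\bar a,b^*)\bigr)_{a,b}=0
\quad\text{unless }\kappa=\bar\lambda .
\]
\end{thm}

\begin{proof}
Let $D=D(a,b,c,d)$ act on $V_m$. Then
\[
D'=D(q^{-1/2}\bar a,\,q^{-1/2}b^*,\,pq^{1/2}/c,\,pq^{1/2}/d)
\]
satisfies the condition for acting on $V_k$. Let $H$ and $H'$ be their
coefficients, and put $w=w(\,\cdot\,;a,\bar a,b,b^*)$. The shift $\uparrow$
divides $\bar a$ and $b^*$ by $q^{1/2}$. For $y=q^{1/2}x$ we have
$y_i/y_j=x_i/x_j$ and
\begin{align*}
\Gamma(ux_i^{\pm1})\theta(ux_i)&=\Gamma(q^{1/2}uy_i^{\pm1})&&(u=a,b),\\
\Gamma(ux_i^{\pm1})&=\Gamma(q^{-1/2}uy_i^{\pm1})\theta(q^{-1/2}u/y_i)&&(u=\bar a,b^*),\\
\theta(ux_i)&=\theta(pq^{1/2}/uy_i)&&(u=c,d),\\
\Gamma(u(x_ix_j)^{\pm1})\theta(ux_ix_j)&=\Gamma(u(y_iy_j)^{\pm1})\theta(u/y_iy_j)&&(u=1,t;\ i\le j).
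\end{align*}
Hence $w(x)H(x)=w\up(y)H'(y^{-1})$. As $w$ and $w\up$ are invariant under
inversions, it follows that
\[
w(x)H(x^\sigma)=w\up(y)H'(y^{-\sigma})\qquad\text{for }y=q^{\sigma/2}x .
\]
Take $x=zq^\mu$ and $y=q^{1/2}zq^\nu$ with $\mu,\nu\subset m^n$, divide by the
case $\mu=\nu=0$, and let $z\to\pt a0$. Lemma \ref{lem:weight} gives
\[
W_\mu H(x^\sigma)=\xi\,W\up_\nu H'(y^{-\sigma}),\qquad \xi=H(z)/H'(q^{-1/2}z^{-1}).
\]
The constant $\xi$ is finite, and is independent of $c$ by the third identity
above. Multiply by $f(y)g(x)$ and sum over all such pairs $\mu,\nu$. No other
terms occur in $(Df)(x)$, by Lemma \ref{lem:D}. None occur in $(D'g)(y)$
either, by the same lemma, since $y$ is equivalent to
$q^{-1/2}\pt{\bar a}{\bar\nu}$. Thus
\[
(Df\,|\,g)_{a,b}=\xi\,(f\,|\,D'g)_{q^{1/2}a,\,q^{1/2}b}.
\]
Now let $f=Q\up_\lambda$ and $g=Q^{(k)}_\kappa(;\bar a,b^*)$, and apply
\eqref{eq:diffQ} on both sides. The left side is the pairing in the theorem
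times $h_\lambda E_\lambda(a,b;c)$. As a function of $c$, the right side is a
constant multiple of
\[
E^{(k)}_\kappa(q^{-1/2}\bar a,q^{-1/2}b^*;pq^{1/2}/c)
=\prod_i\theta(acq^{m-\kappa_i}t^{i-1},\,bcq^{\kappa_i}t^{n-i})
=E_{\bar\kappa}(a,b;c).
\]
So the pairing vanishes unless $\bar\kappa=\lambda$.
\end{proof}

The case $k=0$ is a Lagrange interpolation formula. Put
\begin{align*}
\Pi_\lambda(v;a,b)&=C^0_\lambda(\tau av,a/v)\,C^0_{\bar\lambda}(\tau bv,b/v)
=C^0_{m^n}(\tau bv,b/v)\,\Delta^0_\lambda(\tau a/q^mb\,|\,\tau av,a/v),\\
N_\lambda(a)&=C^0_{m^n}(q^{-m},\bar a/a)\big/\Delta_\lambda(\tau^2a^2|t^n,q^{-m}),
\end{align*}
where the two forms of $\Pi_\lambda$ agree by \eqref{eq:comp}.

\begin{cor}\label{cor:lagrange}
For $f\in V_m$,
\[
f(\pt v0)=\sum_{\mu\subset m^n}f(\pt a\mu)\,\frac{\Pi_\mu(v;a,\bar a)}{N_\mu(a)}.
\]
\end{cor}

\begin{proof}
Take $k=0$ and $b=v$. The functionals $f\mapsto(f\,|\,1)_{a,v}$ and
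$f\mapsto f(\pt v0)$ both annihilate $Q_\lambda(;a,v)$ for all
$\lambda\ne m^n$, so the first is a multiple of the second. For
$f=\phi_{\bar a}$ only the term $\mu=0$ survives. Hence
\[
f(\pt v0)=\frac{\phi_{\bar a}(\pt v0)}{\phi_{\bar a}(\pt a0)}
\sum_\mu\Delta_\mu(\tau^2a^2|t^n,q^{-m},\tau av,a/v)\,f(\pt a\mu),
\]
which is the claim, by \eqref{eq:phi}.
\end{proof}

To pass from $b=\bar a$ to general parameters we use the following fact.

\begin{lem}\label{lem:scale}
Let $\Phi$ be a meromorphic function of $a_1,\dots,a_r,q^{1/2},t\in\C^*$. If
$\Phi$ is unchanged when all the $a_i$ are multiplied by $q^{1/2}$, then it is
unchanged when they are multiplied by any $s\in\C^*$.
\end{lem}

\begin{proof}
Suppose $|q|=1$ and $q$ is not a root of unity. Then
$s\mapsto\Phi(sa_1,\dots,sa_r)$ takes one value on an infinite subset of the
unit circle, so it is constant. Thus the meromorphic function
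$\sum_ia_i\,\partial\Phi/\partial a_i$ vanishes on a dense subset of the real
hypersurface $|q|=1$, and hence identically.
\end{proof}

We call such a function \emph{scale invariant}. If it is regular at a generic
point of a hypersurface such as $b=\bar a$, which meets every scaling orbit,
then it is determined by its restriction there.

\begin{thm}\label{thm:P}
There is a multiple $P_\lambda(;a,b)$ of $Q_\lambda(;a,b)$ such that
$P_\lambda(\pt v0;a,b)=\Pi_\lambda(v;a,b)$ for all $v$. It is regular at a
generic point of $b=\bar a$, and
\begin{gather}
P_\lambda(\pt a\mu;a,\bar a)=\delta_{\lambda\mu}N_\lambda(a),\label{eq:Pdelta}\\
D(a,b,c,d)\,P\up_\lambda=e(a,b)E_\lambda(a,b;c)\,P_\lambda,\qquad
e(a,b)=\prod_i\theta(q^mabt^{n-i}).\label{eq:diffP}
\end{gather}
\end{thm}

\begin{proof}
Let $\rho(v)=Q_\lambda(\pt v0;a,b)/\Pi_\lambda(v;a,b)$. When $b=\bar a$,
\eqref{eq:delta} and Corollary \ref{cor:lagrange} give
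$\rho(v)=1/N_\lambda(a)$. In particular $\rho$ is not identically zero.

Evaluate \eqref{eq:diffQ}, with $c=v$, at $\pt v0$. By Lemma \ref{lem:D} only
one term survives on the left. In its coefficient the product over $i<j$
telescopes, leaving
\[
H(\pt v0)=\prod_i\theta(avt^{n-i},bvt^{n-i},dvt^{n-i})
=e(a,b)\prod_i\theta(avt^{n-i},bvt^{n-i}).
\]
On the other hand,
$\Pi\up_\lambda/\Pi_\lambda=E_\lambda(a,b;v)/\prod_i\theta(avt^{n-i},bvt^{n-i})$.
Therefore
\[
e(a,b)\,\rho\up=h_\lambda(a,b)\,\rho .
\]
By Lemma \ref{lem:scale}, $\rho(v)/\rho(v')$ is scale invariant in $a,b,v,v'$.
It equals $1$ when $b=\bar a$, so $\rho$ is independent of $v$. The function
$P_\lambda=Q_\lambda/\rho$ has all the stated properties.
\end{proof}

By uniqueness, $P_\lambda(;a,b)=P_{\bar\lambda}(;b,a)$, $P_0=\phi_b$ and
$P_{m^n}=\phi_a$. Also $P_\lambda$ is unchanged when $x,a,b$ are all negated.

\begin{defn}
The \emph{interpolation abelian functions} are given by
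$R_\lambda(x;a,q^mb)=P_\lambda(x;a,b)/\phi_b(x)$.
\end{defn}

Thus $R_0=1$ and
\begin{equation}\label{eq:Rspec}
R_\lambda(\pt v0;a,b)=\Delta^0_\lambda(\tau a/b\,|\,\tau av,a/v).
\end{equation}
The next proposition serves only to show that our notation is unambiguous and
agrees with that of \cite{Ra}.

\begin{prop}\label{prop:match}
Let $a,b$ be generic.
\begin{itemize}
\item[(1)] If $\mu$ is any partition, $l\ge0$, and $\mu_j<\lambda_j$ for some $j>l$, then
\[
P_\lambda(x_1,\dots,x_l,aq^{\mu_{l+1}}t^{n-l-1},\dots,aq^{\mu_n};a,b)=0.
\]
\item[(2)] $R_\lambda$ does not depend on $m\ge\lambda_1$.
\item[(3)] If $n\ge2$ and $\lambda_n=0$, then for $x\in(\C^*)^{n-1}$,
\[
\Delta^0_\lambda(\tau a/b\,|\,t^n)\,R_\lambda(x,a;a,b)
=\Delta^0_\lambda(\tau a/b\,|\,t^{n-1})\,R_\lambda(x;ta,b),
\]
the function on the right being the one in $n-1$ variables.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $\mu$ be minimal among all partitions with
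$Q\up_\lambda(q^{1/2}\pt a\mu)\ne0$. Evaluating \eqref{eq:diffQ} at $\pt a\mu$
shows that $E_\mu$ and $E_\lambda$ are proportional, so $\mu=\lambda$. This
proves the case $l=0$. In general, that case shows that the function of
$x_1,\dots,x_l$ vanishes on the $l$-variable grid with base point
$aq^{\mu_{l+1}}t^{n-l}$, and Lemma \ref{lem:grid} applies.

(2) By (1), $P_\lambda(x;a,qb)\prod_i\theta(bx_i^{\pm1})$ satisfies
\eqref{eq:van} for $(a,b)$ with $m+1$ in place of $m$. So the two definitions
of $R_\lambda$ are proportional, and \eqref{eq:Rspec} does not involve $m$.

(3) By (1), applied also to $P_{\bar\lambda}(;b,a)$ with $l=1$, the function
$P_\lambda(x,a;a,b)$ satisfies \eqref{eq:van} for $(ta,b)$ in $n-1$ variables.
The constant is given by \eqref{eq:Rspec} at $v=a/\tau$.
\end{proof}

\begin{rem}
In \cite[\S3]{Ra}, $P^{*(m,n)}_\lambda$ is defined as the element of $V_m$
with principal specialization $\Pi_\lambda$ that vanishes at certain points
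\[
(bq^{m-\mu_1},\dots,bq^{m-\mu_l}t^{l-1},aq^{\mu_{l+1}}t^{n-l-1},\dots,aq^{\mu_n}).
\]
At each of these, either $\mu_j<\lambda_j$ for some $j>l$, or
$\mu_l>\lambda_l$. By (1) and the symmetry in $a,b$, our $P_\lambda$ vanishes
at all such points. So $P_\lambda=P^{*(m,n)}_\lambda$ and
$R_\lambda=R^{*(n)}_\lambda$.
\end{rem}

\section{Connection coefficients and Jackson's summation}\label{sec:conn}

\begin{defn}
For $\alpha=\tau^2a^2$ and $\beta=\tau ab$, the \emph{binomial coefficient} is
\begin{equation}\label{eq:binom}
\bn\lambda\mu{\alpha,\beta}=\Delta_\mu(\alpha/\beta\,|\,t^n,1/\beta)\,R_\mu(\pt a\lambda;a,b).
\end{equation}
\end{defn}

This is the definition of \cite[\S4]{Ra}, and Proposition \ref{prop:match}
shows that it does not depend on $n$. It vanishes unless $\mu\subset\lambda$,
and equals $1$ for $\mu=0$. By \eqref{eq:Rspec} with $v=q^ma$,
\begin{equation}\label{eq:rect}
\bn{m^n}\mu{\alpha,\beta}=\Delta_\mu(\alpha/\beta\,|\,t^n,q^{-m},q^m\alpha/\tau,1/\beta).
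\end{equation}

\begin{thm}\label{thm:conn}
For generic $a,b,c$ we have
\[
P_\lambda(;a,b)=\sum_{\mu\subset m^n}U_{\lambda\mu}P_\mu(;c,b),\qquad
P_\mu(;a,b)=\sum_{\lambda\subset m^n}L_{\mu\lambda}P_\lambda(;a,c),
\]
where, with $\alpha=\tau a/q^mb$ and $\beta=a/c$,
\begin{equation}\label{eq:U}
U_{\lambda\mu}=\frac{\Delta^0_\lambda(\alpha|\beta,\tau ac)}
{\Delta^0_\mu(\alpha/\beta\,|\,1/\beta,\tau ac)}\bn\lambda\mu{\alpha,\beta},
\end{equation}
and, with $\alpha=\tau a/q^mc$, $\beta=b/c$ and $u=pq^{1-m}/bc$,
\begin{equation}\label{eq:L}
L_{\mu\lambda}=\frac{C^0_{m^n}(\tau ab,b/a)}{C^0_{m^n}(\tau ac,c/a)}\,
\frac{\Delta_\lambda(\alpha|t^n,q^{-m},\beta,u)}
{\Delta_\mu(\alpha/\beta\,|\,t^n,q^{-m},1/\beta,u)}\bn\lambda\mu{\alpha,\beta}.
\end{equation}
\end{thm}

\begin{proof}
Define $U$ and $L$ by the two expansions. We first show that each formula may
be checked at any one scale. Put
\begin{align*}
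F_\lambda(a,b;c)&=C^0_{m^n}(\tau ab)\,C^0_\lambda(\tau ac)\,C^0_{\bar\lambda}(\tau bc)
=C^0_{m^n}(\tau ab,\tau bc)\,\Delta^0_\lambda(\tau a/q^mb\,|\,\tau ac),\\
S(a,b,c)&=\prod_i\theta(abt^{n-i},act^{n-i},bct^{n-i}).
\end{align*}
Then $F\up_\lambda/F_\lambda=eE_\lambda/S$, so \eqref{eq:diffP} becomes
\begin{equation}\label{eq:key}
S(a,b,c)^{-1}D(a,b,c,d)\left(\frac{P_\lambda(;a,b)}{F_\lambda(a,b;c)}\right)\up
=\frac{P_\lambda(;a,b)}{F_\lambda(a,b;c)} .
\end{equation}
The operator $S^{-1}D$ is symmetric in $a,b,c$, so the same operator does the
same to the bases $P_\lambda(;c,b)/F_\lambda(c,b;a)$ and
$P_\lambda(;a,c)/F_\lambda(a,c;b)$. The transition matrices between these
three bases are therefore unchanged by $\uparrow$, and are scale invariant by
Lemma \ref{lem:scale}. In other words, $U_{\lambda\mu}$ and $L_{\mu\lambda}$
are scale invariant multiples of
\[
\frac{F_\lambda(a,b;c)}{F_\mu(c,b;a)}
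=\frac{\Delta^0_\lambda(\alpha|\tau ac)}{\Delta^0_\mu(\alpha/\beta\,|\,\tau ac)}
\qquad\text{and}\qquad
\frac{F_\mu(a,b;c)}{F_\lambda(a,c;b)}
=\frac{C^0_{m^n}(\tau ab)}{C^0_{m^n}(\tau ac)}\,
\frac{\Delta^0_\lambda(\alpha|u)}{\Delta^0_\mu(\alpha/\beta\,|\,u)}
\]
respectively, with $\alpha,\beta$ as in \eqref{eq:U} and \eqref{eq:L}. The
right sides of \eqref{eq:U} and \eqref{eq:L} visibly have the same form. On
the three hypersurfaces used below, the relevant ratio is generically finite
and nonzero, and the bases remain regular by Theorems \ref{thm:exist} and
\ref{thm:P}.

\smallskip
\emph{Formula \eqref{eq:L}.} Take $c=\bar a$, so that $\alpha=\tau^2a^2$ and
$\beta=q^m\tau ab$. By \eqref{eq:Pdelta},
\[
L_{\mu\lambda}=\frac{P_\mu(\pt a\lambda;a,b)}{N_\lambda(a)}
=\frac{\phi_b(\pt a\lambda)\,R_\mu(\pt a\lambda;a,q^mb)}{N_\lambda(a)} .
\]
By \eqref{eq:phi} and \eqref{eq:inv},
$\phi_b(\pt a\lambda)=C^0_{m^n}(\tau ab,b/a)\Delta^0_\lambda(\alpha|\beta,u)$.
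Since $\tau ac=q^{-m}$ and $\Delta^0_\mu(\alpha/\beta\,|\,q^{-m},u)=1$, the
definition \eqref{eq:binom} now gives \eqref{eq:L}.

\smallskip
\emph{Formula \eqref{eq:U} for $\lambda=m^n$.} Take $b=\bar c$, so that
$\alpha=\tau^2ac$ and $\alpha/\beta=\tau^2c^2$. By \eqref{eq:Pdelta} and
\eqref{eq:phi},
\[
U_{m^n,\mu}=\frac{\phi_a(\pt c\mu)}{N_\mu(c)}
=\frac{C^0_{m^n}(a/c,\tau ac)}{C^0_{m^n}(\bar c/c,q^{-m})}\,
\frac{\Delta_\mu(\tau^2c^2|t^n,q^{-m},q^m\tau ac)}{\Delta^0_\mu(\tau^2c^2|\tau ac)} .
\]
The first quotient is $\Delta^0_{m^n}(\alpha|\beta,\tau ac)$ by
\eqref{eq:comp}. So this is \eqref{eq:U}, by \eqref{eq:rect}.

\smallskip
\emph{Formula \eqref{eq:U} in general.} Take $b=\bar a$, so that
$\alpha=\tau^2a^2$. Apply Theorem \ref{thm:dual} with $k=m$ and parameters
$(a,\bar c)$. Since $P_{\bar\nu}(;\bar a,c)=P_\nu(;c,\bar a)$, it says that
\[
\bigl(P_\mu(;a,\bar c)\,\big|\,P_\nu(;c,\bar a)\bigr)_{a,\bar c}=0
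\quad\text{for }\nu\ne\mu .
\]
The pairing is nonzero for $\nu=\mu$, because it is nondegenerate by Lemma
\ref{lem:grid}. Now pair $P_\mu(;a,\bar c)$ with the expansion of the delta
function $P_\lambda(;a,\bar a)$. Up to factors independent of $\lambda$,
\begin{align*}
U_{\lambda\mu}&\propto N_\lambda(a)\,W_\lambda(a;\bar a,\bar c,c)\,P_\mu(\pt a\lambda;a,\bar c)\\
&\propto\Delta^0_\lambda(\alpha|\tau a\bar c,\tau ac)\,\phi_{\bar c}(\pt a\lambda)\,
R_\mu(\pt a\lambda;a,1/\tau c)
\ \propto\ \Delta^0_\lambda(\alpha|\beta,\tau ac)\bn\lambda\mu{\alpha,\beta},
\end{align*}
by \eqref{eq:phi} and \eqref{eq:binom}. Thus the two sides of \eqref{eq:U} are
proportional as functions of $\lambda$. They agree, and are nonzero, at
$\lambda=m^n$.
\end{proof}

Dividing the first expansion by $\phi_b$ and renaming $q^mb$ as $b$, we obtain
\begin{equation}\label{eq:UR}
R_\lambda(;a,b)=\sum_{\mu\subset\lambda}
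\frac{\Delta^0_\lambda(\tau a/b\,|\,a/c,\tau ac)}{\Delta^0_\mu(\tau c/b\,|\,c/a,\tau ac)}
\bn\lambda\mu{\tau a/b,\,a/c}R_\mu(;c,b).
\end{equation}
The main theorem is the transitivity of this formula.

\begin{thm}\label{thm:jackson}
For partitions $\kappa\subset\lambda$ and generic parameters with
$\beta\gamma de=pq\alpha$,
\begin{multline*}
\bn\lambda\kappa{\alpha,\gamma}
=\frac{\Delta^0_\kappa(\alpha/\gamma\,|\,1/\gamma,\beta d,\beta e,pq\alpha/\beta)}
{\Delta^0_\lambda(\alpha|\gamma,\beta d,\beta e,pq\alpha/\beta)}\\
\times\sum_{\kappa\subset\mu\subset\lambda}
\Delta^0_\mu(\alpha/\beta\,|\,\gamma/\beta,pq\alpha,d,e)
\bn\lambda\mu{\alpha,\beta}\bn\mu\kappa{\alpha/\beta,\gamma/\beta}.
\end{multline*}
\end{thm}

\begin{proof}
Choose $a$ with $\tau a^2=\beta\gamma d$, and put $b=\tau a/\alpha$. Use
\eqref{eq:UR} to expand $R_\lambda(;a,b)$ in the functions
$R_\kappa(;a/\gamma,b)$, once directly and once through the functions
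$R_\mu(;a/\beta,b)$. Comparing coefficients gives
\[
\frac{\Delta^0_\lambda(\alpha|\gamma,\beta d)}{\Delta^0_\kappa(\alpha/\gamma\,|\,1/\gamma,\beta d)}
\bn\lambda\kappa{\alpha,\gamma}
=\sum_\mu
\frac{\Delta^0_\lambda(\alpha|\beta,\gamma d)\,\Delta^0_\mu(\alpha/\beta\,|\,\gamma/\beta,d)}
{\Delta^0_\mu(\alpha/\beta\,|\,1/\beta,\gamma d)\,\Delta^0_\kappa(\alpha/\gamma\,|\,\beta/\gamma,d)}
\bn\lambda\mu{\alpha,\beta}\bn\mu\kappa{\alpha/\beta,\gamma/\beta}.
\]
Apply \eqref{eq:inv} to $\Delta^0_\lambda(\alpha|\beta,\gamma d)$ and to the
two denominators on the right.
\end{proof}

\begin{rem}
The Bailey transformation \cite[Theorem 4.9]{Ra} is obtained there by
evaluating a double sum in two orders with this theorem. We have nothing to
add to that step.
\end{rem}

\section{Biorthogonal functions}\label{sec:biorth}

With Theorem \ref{thm:conn} in hand, Macdonald's conjectures follow by
substitution. The first two deductions below are those of \cite[\S5]{Ra}. The
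third carries out the argument of \cite{Ro2}, as suggested in \cite{Ra}.

\begin{defn}
For $\tau^2t_0t_1t_2t_3u_0u_1=pq$, put
\begin{equation}\label{eq:tR}
\tR_\lambda(x;t_0{:}t_1,t_2,t_3;u_0,u_1)=\sum_{\mu\subset\lambda}
\bn\lambda\mu{1/u_0u_1,\,1/\tau t_0u_1}
\frac{R_\mu(x;t_0,u_0)}
{\Delta^0_\mu(\tau t_0/u_0\,|\,\tau t_0t_1,\tau t_0t_2,\tau t_0t_3,\tau t_0u_1)} .
\end{equation}
\end{defn}

This function is symmetric in $t_1,t_2,t_3$, and equals $1$ at $\pt{t_0}0$.

\begin{thm}[Evaluation]\label{thm:eval}
We have
\begin{multline*}
\tR_\lambda(x;t_0{:}t_1,t_2,t_3;u_0,u_1)\\
=\Delta^0_\lambda(1/u_0u_1\,|\,\tau t_1t_2,\tau t_1t_3,1/\tau t_1u_1,pq\tau t_0/u_0)\,
\tR_\lambda(x;t_1{:}t_0,t_2,t_3;u_0,u_1).
\end{multline*}
In particular, the $\Delta^0$ factor is the value of the left side at
$\pt{t_1}0$.
\end{thm}

\begin{proof}
Put $\alpha=1/u_0u_1$, $\beta=1/\tau t_0u_1$, $\gamma=1/\tau t_1u_1$,
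$d=pq/u_0t_2$ and $e=pq/u_0t_3$. Then $\beta\gamma de=pq\alpha$,
$\beta d=\tau t_1t_3$ and $\beta e=\tau t_1t_2$. Insert \eqref{eq:UR}, with
$(a,b,c)=(t_0,u_0,t_1)$, in \eqref{eq:tR}. By \eqref{eq:inv}, the coefficient
of $R_\kappa(;t_1,u_0)$ is the sum in Theorem \ref{thm:jackson} divided by
$\Delta^0_\kappa(\alpha/\gamma\,|\,t_1/t_0,\tau t_0t_1)$. It therefore equals
\[
\frac{\Delta^0_\lambda(\alpha|\gamma,\beta d,\beta e,pq\alpha/\beta)}
{\Delta^0_\kappa(\alpha/\gamma\,|\,t_1/t_0,\tau t_0t_1,1/\gamma,\beta d,\beta e,pq\alpha/\beta)}
\bn\lambda\kappa{\alpha,\gamma}.
\]
In the denominator, $t_1/t_0$ cancels $pq\alpha/\beta$ by \eqref{eq:inv}. What
remains is the coefficient on the right side of the theorem.
\end{proof}

\begin{thm}[Evaluation symmetry]\label{thm:symm}
Let $\hat t_0^2=t_0t_1t_2t_3/pq$, $\hat t_r=t_0t_r/\hat t_0$ for $r=1,2,3$,
and $\hat u_r=u_r\hat t_0/t_0$ for $r=0,1$. Then
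\[
\tR_\lambda(\pt{t_0}\kappa;t_0{:}t_1,t_2,t_3;u_0,u_1)
=\tR_\kappa(\pt{\hat t_0}\lambda;\hat t_0{:}\hat t_1,\hat t_2,\hat t_3;\hat u_0,\hat u_1).
\]
\end{thm}

\begin{proof}
By \eqref{eq:binom} and \eqref{eq:tR}, the left side is
\begin{equation}\label{eq:two}
\sum_\mu
\frac{\bn\lambda\mu{1/u_0u_1,\,1/\tau t_0u_1}\bn\kappa\mu{\tau^2t_0^2,\,\tau t_0u_0}}
{\Delta_\mu(\tau t_0/u_0\,|\,t^n,\tau t_0t_1,\tau t_0t_2,\tau t_0t_3,\tau t_0u_1,1/\tau t_0u_0)} .
\end{equation}
Passing to the hatted parameters exchanges $1/u_0u_1$ with $\tau^2t_0^2$, and
$1/\tau t_0u_1$ with $\tau t_0u_0$. It fixes $t_0/u_0$ and $t_0t_r$ for
$r=1,2,3$. So it exchanges the parameters of the two binomial coefficients and
preserves the denominator.
\end{proof}

\begin{thm}[Biorthogonality and norm]\label{thm:norm}
Suppose that $\tau t_0t_1=q^{-m}$, the parameters being otherwise generic, and
omit $t_0,\dots,t_3$ from the notation. For $\lambda,\nu\subset m^n$,
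\begin{multline*}
\sum_{\kappa\subset m^n}W_\kappa(t_0;t_1,t_2,t_3,u_0,u_1)\,
\tR_\lambda(\pt{t_0}\kappa;u_0,u_1)\,\tR_\nu(\pt{t_0}\kappa;u_1,u_0)\\
=\delta_{\lambda\nu}\,
\frac{\Delta^0_{m^n}(\tau t_1/u_0\,|\,t_1/t_0,pq/u_0t_2,pq/u_0t_3,pq/u_0u_1)}
{\Delta_\lambda(1/u_0u_1\,|\,t^n,\tau t_0t_1,\tau t_0t_2,\tau t_0t_3,1/\tau t_0u_0,1/\tau t_0u_1)} .
\end{multline*}
\end{thm}

\begin{proof}
Choose $s$ with $s^2=\tau t_2u_1$, and put
$(a,b,c,d)=s\,(1/\tau u_1,\ q^{-m}u_0,\ t_0,\ t_1)$. These four parameters are
generic, and
\begin{align*}
\tau a/q^mb&=1/u_0u_1,& a/c&=1/\tau t_0u_1,& \tau ac&=\tau t_0t_2,\\
\tau c/q^md&=\tau^2t_0^2,& b/d&=\tau t_0u_0,& pq^{1-m}/bd&=\tau t_0t_3 .
\end{align*}
Change bases around the square
\[
(a,b)\to(c,b)\to(c,d)\to(a,d)\to(a,b),
\]
using \eqref{eq:U} and \eqref{eq:L} alternately. By \eqref{eq:two}, the first
two steps together have the matrix
\begin{multline*}
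M_{\lambda\kappa}=\frac{C^0_{m^n}(\tau bc,b/c)}{C^0_{m^n}(\tau cd,d/c)}\,
\Delta^0_\lambda(1/u_0u_1\,|\,1/\tau t_0u_1,\tau t_0t_2)\\
\times\Delta_\kappa(\tau^2t_0^2\,|\,t^n,q^{-m},\tau t_0u_0,\tau t_0t_3)\,
\tR_\lambda(\pt{t_0}\kappa;u_0,u_1),
\end{multline*}
and the last two have the matrix
\begin{multline*}
M'_{\kappa\nu}=\frac{C^0_{m^n}(\tau ad,d/a)}{C^0_{m^n}(\tau ab,b/a)}\,
\Delta^0_\kappa(\tau^2t_0^2\,|\,\tau t_0u_1,\tau t_0t_2)\\
\times\Delta_\nu(1/u_0u_1\,|\,t^n,q^{-m},1/\tau t_0u_0,\tau t_0t_3)\,
\tR_\nu(\pt{t_0}\kappa;u_1,u_0).
\end{multline*}
The equation $MM'=1$ is the theorem, with the numerator on the right in the
form
\[
\frac{C^0_{m^n}(d/c,\tau ab,\tau cd,b/a)}{C^0_{m^n}(b/c,\tau ad,\tau bc,d/a)}
=\frac{C^0_{m^n}(t_1/t_0,\,pq/u_0t_2,\,pq/u_0t_3,\,pq/u_0u_1)}
{C^0_{m^n}(pq\tau t_0/u_0,\,\tau t_1t_2,\,\tau t_1t_3,\,\tau t_1u_1)} .
\]
Here we have applied the second identity of \eqref{eq:comp} to the arguments
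$\tau ab$, $b/a$, $b/c$ and $\tau bc$. The last expression is the stated
$\Delta^0_{m^n}$.
\end{proof}

\begin{rem}
The difference equation for $\tR_\lambda$ is also contained in
\eqref{eq:key}. Since
$\phi_b^{-1}D(a,b,c,d)\,\phi_{q^{1/2}b}=D(a,q^mb,c,d)$, that equation says
that for $\tau abcd=p$ the operator $S(a,b,c)^{-1}D(a,b,c,d)$ sends the shift
of $R_\mu(;a,b)/\Delta^0_\mu(\tau a/b\,|\,\tau ac)$ to the unshifted function.
Applying this to each term of \eqref{eq:tR} gives
\begin{multline*}
D(t_0,u_0,t_1,p/\tau t_0t_1u_0)\,
\tR_\lambda(;q^{1/2}t_0{:}q^{1/2}t_1,q^{-1/2}t_2,q^{-1/2}t_3;q^{1/2}u_0,q^{-1/2}u_1)\\
=S(t_0,u_0,t_1)\,\tR_\lambda(;t_0{:}t_1,t_2,t_3;u_0,u_1).
\end{multline*}
This is the equation used in \cite{Ra} to identify $\tR_\lambda$ with the
functions of \cite{Ra2}. Their biorthogonality for a contour integral is a
theorem of \cite{Ra2}, which we neither use nor reprove.
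\end{rem}

\end{document}
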